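\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\R}{{\mathcal R}}

\begin{document}

\title[Universal Cycles for Arbitrary Coverings of Pairs]{Universal Cycles for Arbitrary Coverings of Pairs, with Application to Block Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every covering of pairs by two or more blocks of size $k\geq 3$ is shown to possess a $(k-1)$-shift universal cycle, or equivalently an Euler tour. An Euler tour also exists for mixed block sizes, provided the smallest is at least four and the largest is less than twice the smallest; the factor two is best possible. The order beyond which the tour can always be made to pass through every point is shown to be $(1+o(1))k^2$. As an application, such spanning tours are obtained for all but finitely many 2-designs with block size at least three.
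\end{abstract}

\maketitle

\section{Introduction}

Listing the blocks of a set system cyclically, so that neighboring blocks overlap in a prescribed way, is a recurring problem in design theory. Three such orderings, of increasing strength, have been studied (definitions are given in the next two sections).

\begin{enumerate}[(i)]
\item Neighboring blocks intersect. This is a hamiltonian cycle in the block intersection graph. It exists for Steiner 2-designs \cite{HR}, and for pairwise balanced designs in which no block is more than twice as large as another \cite{AHM}.
\item Each block is entered and left through two different points. This is an \emph{alternating} hamiltonian cycle, also known as an Euler tour, a 1-overlap cycle, or a universal cycle of rank two. For blocks of size $k$, it is equivalent to a $(k-1)$-shift universal cycle.
\item In addition, every point is used to pass from some block to the next. This is a \emph{colorful} alternating hamiltonian cycle, or spanning Euler tour.
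\end{enumerate}

Chee, Ling, Tan, and Zhang \cite{CLTZ} introduced shift universal cycles, and constructed for every $n\geq 4$ a minimum $(n,3,2)$-covering with an ordering of type (ii). \v{S}ajna and Wagner \cite{SW1} later showed that every $(n,3,2)$-covering with at least two blocks has such an ordering, and deduced the same for coverings of $(k-1)$-subsets by $k$-subsets. For $(n,k,2)$-coverings with $k\geq 4$, they obtained the weaker conclusion that the blocks can be partitioned into closed trails \cite{SW2}.

More recently, Bahmanian and Shan \cite{BS} found orderings of type (iii) when the order is large enough and every pair lies in at least $k$ blocks, $k$ being the largest block size. They identify 2-designs of index less than $k$ as the remaining gap for designs. This gap contains all Steiner 2-designs, and is the obstacle in their work to a conjecture of Dewar and Stevens \cite{DS} on pairwise balanced designs.

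In this paper, the following are established.

\begin{enumerate}[(a)]
\item For all $k\geq 3$ and all $n$, every $(n,k,2)$-covering with at least two blocks has a $(k-1)$-shift universal cycle (Corollary \ref{ucycle}). This follows from \cite{SW1} and a sharp theorem for mixed block sizes (Theorem \ref{main}).
\item If the block sizes lie between $3$ and $k$, every pair is covered at least $\lambda$ times, and $\lambda n\geq 2k(k-1)$, then an ordering of type (iii) exists (Theorem \ref{twotrees}).
\item Every $(n,k,2)$-covering with $n\geq k^2+Ck\ln k$ has an ordering of type (iii), where $C$ is an absolute constant. The term $k^2$ is best possible (Theorem \ref{threshold} and Corollary \ref{asymptotic}).
\item All but finitely many 2-designs with block size at least three have an ordering of type (iii) (Theorem \ref{designs}).
\end{enumerate}

\section{Notations, Terminology, and Known Results}

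A \emph{set system} is a pair $(X,\A)$, where $X$ is a finite set of \emph{points} and $\A$ is a finite family of subsets of $X$, called \emph{blocks}. Repeated blocks are allowed, and their copies are regarded as distinct. The \emph{order} is $n=|X|$. The \emph{incidence graph} is the bipartite graph that joins each block to its points.

A set system is a \emph{covering} if every pair of points lies in some block, and an \emph{$(n,k,2)$-covering} if, moreover, it has order $n$ and all its blocks have size $k$. It is a \emph{pairwise balanced design} (PBD) \emph{of index $\lambda\geq 1$} if every pair lies in exactly $\lambda$ blocks. A \emph{2-design} is a PBD whose blocks have a common size $k<n$. If a 2-design has $b$ blocks, then every point lies in the same number $r$ of them, and
\begin{equation}\label{params}
bk=nr,\qquad r(k-1)=\lambda(n-1),\qquad b\geq n,
\end{equation}
the last being Fisher's inequality.

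To \emph{trim} a family of blocks is to choose a 2-subset of each block. The resulting multigraph is called a \emph{trimming}. Let $W\subseteq X$. A block \emph{crosses} a partition of $W$ if it meets at least two parts. A family is \emph{$t$-partition-connected on $W$} if every partition of $W$ into $p$ nonempty parts is crossed by at least $t(p-1)$ of its blocks.

The results from the literature that are required are listed below. The last two are used only for Theorem \ref{designs}.

\begin{theorem}[\v{S}ajna and Wagner \cite{SW1}]\label{SW}
Every $(n,3,2)$-covering with at least two blocks has an Euler tour.
\end{theorem}

\begin{theorem}[Frank, Kir\'aly, and Kriesell \cite{FKK}]\label{FKK}
Let $t$ be a positive integer. A family that is $t$-partition-connected on $W$ contains $t$ disjoint subfamilies, each of which can be trimmed to a tree with vertex set $W$.
\end{theorem}

\begin{theorem}[Bondy and Simonovits \cite{BoSi}]\label{even}
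A graph with $N$ vertices and more than $300N^{4/3}$ edges contains a cycle of length $2\ell$ for every integer $\ell$ with $3\leq\ell\leq 3N^{1/3}$.
\end{theorem}

\begin{theorem}[Brada\v{c} and Janzer {\cite[Theorem 1.3]{BJ}}]\label{BJ}
Let $G$ be a $d$-regular bipartite graph on $N$ vertices, where $N$ is sufficiently large, and let $\gamma>0$. Suppose that at least $\gamma d|S|$ edges leave each vertex set $S$ with $|S|\leq 2N/3$. If $d>(\gamma^{-1}\ln N)^{10^8}$, then $G$ is hamiltonian.
\end{theorem}

\section{Shift Universal Cycles and Closed Trails}

\begin{definition}[Shift Universal Cycle \cite{CLTZ}]
Let all blocks of $(X,\A)$ have size $k$. An \emph{$s$-shift universal cycle} is a cyclic sequence of $s|\A|$ points in which the windows of $k$ consecutive terms starting at multiples of $s$ list each block exactly once.
\end{definition}

\begin{definition}[Trail]
A \emph{trail} is a sequence $v_0A_1v_1\cdots A_\ell v_\ell$ in which $A_1,\ldots,A_\ell$ are distinct blocks, and $v_{i-1},v_i$ are two different points of $A_i$ for each $i$. The points $v_i$ are its \emph{joints}, and $\ell$ is its \emph{length}. The trail is \emph{closed} if $\ell\geq 2$ and $v_0=v_\ell$.
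\end{definition}

A set system is \emph{alternating hamiltonian} if it has a closed trail containing every block (an \emph{Euler tour}). It is \emph{colorful alternating hamiltonian} (c.a.h.) if this trail can be chosen with every point as a joint. The names come from \cite{CLTZ}, where the joints appear as colors of edges in the block intersection graph.

For blocks of size $k$, replacing each $A_i$ in an Euler tour by its $k-2$ points other than $v_{i-1}$ and $v_i$ gives a $(k-1)$-shift universal cycle, and conversely \cite[Section 3]{CLTZ}. Euler's theorem for graphs gives a second description, which is used throughout.

\begin{proposition}\label{euler}
A nonempty family of blocks can be arranged in a closed trail with set of joints $J$ if and only if it has a trimming that is a connected multigraph on $J$ with all degrees even.
\end{proposition}

Some restriction on the block sizes of a covering is necessary.

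\begin{example}\label{ratio}
Let $A$ and $B$ be disjoint sets of size $c$. The blocks $A$, $B$, and $A\cup B$ form a covering with block sizes $c$ and $2c$. It is not alternating hamiltonian, since $A$ meets only one other block.
\end{example}

\section{Alternating Hamiltonian Cycles in Coverings}\label{AH}

It is shown here that Example \ref{ratio} is extremal for every $c\geq 4$. The starting point is the longest cycle argument of Chv\'atal and Erd\H{o}s \cite{CE}, and Proposition \ref{reach} uses a move similar to vertex insertion in hamiltonian graph theory \cite{Ainouche}.

Let $c\geq 4$, and let $(X,\A)$ be a covering with at least two blocks, all of size between $c$ and $2c-1$. Until Theorem \ref{main}, assume that it is \emph{not} alternating hamiltonian.

A closed trail exists. This is clear if two blocks share two points. Otherwise no block equals $X$. Take a block $A$, distinct points $x,x'\in A$, and a point $z\notin A$. Then $A$ and the blocks through $\{x,z\}$ and $\{x',z\}$ form a closed trail.

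Consider all pairs $(T,W)$, where $T=v_0A_1v_1\cdots A_\ell v_\ell$ is a longest closed trail, and $W$ is the point set of a connected component of the blocks omitted by $T$ (two blocks being adjacent if they intersect). Indices are taken modulo $\ell$ and are called \emph{positions}. A position $i$ is a \emph{visit} if $v_i\in W$. Fix a pair $(T,W)$ with the largest number of visits, and put $Z=X\setminus W$. Then $|W|\geq c$, any two distinct points of $W$ are the ends of a trail of omitted blocks, and every block meeting both $W$ and $Z$ belongs to $T$.

\subsection{Rerouting Constructions}

For each position $i$, define
\begin{equation*}
W_i=(A_i\setminus\{v_{i-1}\})\cap W,\qquad E_i=A_{i+1}\setminus\{v_{i+1}\},\qquad Z_i=E_i\cap Z.
\end{equation*}
Call $i$ \emph{active} if $W_i\neq\emptyset$. Every visit is active.

\begin{proposition}\label{local}
Let $i$ be active.
\begin{enumerate}[{\rm (i)}]
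\item If $v_i\in W$, then $W_i=E_i\cap W=\{v_i\}$. If $v_i\in Z$, then $E_i\subseteq Z$.
\item If $v_{i+1}\in Z$, then $i+1$ is not active.
\item If $v_i\in Z$, then $v_{i-1}\in Z$, and so $W_i=A_i\cap W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $x\in W_i$ and $x'\in E_i\cap W$. If $x\neq x'$, then replacing $v_i$ by a trail of omitted blocks from $x$ to $x'$ lengthens $T$. Hence $x=x'$. If $v_i\in W$, then $v_i$ belongs to both sets, so both equal $\{v_i\}$. If $v_i\in Z$, then replacing $v_i$ by $x$ would add a visit, so no such $x'$ exists. This proves (i).

By (i), $A_{i+1}\cap W\subseteq\{v_i,v_{i+1}\}$, which gives (ii). Finally, if $v_i\in Z$ and $v_{i-1}\in W$, then (ii) applied at $i-1$ shows that $i$ is not active. This gives (iii).
\end{proof}

In particular $Z\neq\emptyset$, since otherwise (i) fails at every position. An active position that is not a visit is called \emph{poor} if $|W_i|=1$, and \emph{rich} if $|W_i|\geq 2$. By Proposition \ref{local},
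\begin{equation}\label{sizes}
|Z_i|\geq c-2\ \text{ if $i$ is a visit},\qquad |Z_i|\geq c-1\ \text{ if $i$ is poor or rich}.
\end{equation}

Cutting $T$ at two or more active positions divides it into \emph{pieces}. If $j$ is the next cut position after $i$, then the piece $A_{i+1}v_{i+1}\cdots v_{j-1}A_j$ is said to \emph{start at $i$} and \emph{end at $j$}. It becomes a trail when it is \emph{entered} at any point of $Z_i$ and \emph{left} at any point of $W_j$. This holds even for a piece with a single block, because $Z$ and $W$ are disjoint.

\begin{proposition}\label{cross}
If $i$ and $j$ are distinct active positions and $Z_i\cap Z_j\neq\emptyset$, then $W_i=W_j=\{x\}$ for some point $x$, and at least one of $i$ and $j$ is a visit.
\end{proposition}

\begin{proof}
Cut $T$ at $i$ and $j$, and enter both pieces at a point of $Z_i\cap Z_j$. For any $x\in W_i$ and $x'\in W_j$, this gives a trail from $x$ to $x'$ with the same blocks as $T$. If $x\neq x'$, omitted blocks complete it to a longer closed trail. Hence $W_i=W_j=\{x\}$, and the new trail is closed. If neither $i$ nor $j$ is a visit, it has one more visit than $T$, which is impossible.
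\end{proof}

A visit $i$ is \emph{isolated} if $Z_i\cap Z_j=\emptyset$ for every active $j\neq i$. A point $x\in W$ \emph{reaches} a point $z\in Z$ if there is a position $i$ with $W_i=\{x\}$ such that
\begin{enumerate}[(a)]
\item $z\in Z_i$, or
\item $i$ is a visit that is not isolated, and $z=v_{i+1}$.
\end{enumerate}

\begin{proposition}\label{reach}
Each $z\in Z$ is reached by at most one point, and by none if $z\in Z_h$ for a rich position $h$.
\end{proposition}

\begin{proof}
Suppose not. Then some $x$ reaches $z$ through a position $i$, and there are a position $h$ and a point $x'\in W_h\setminus\{x\}$ such that $h$ also satisfies (a) or (b) for $z$.

If $i$ is of kind (b), choose an active position $j\neq i$ and a point $y\in Z_i\cap Z_j$. Then $W_j=\{x\}$ by Proposition \ref{cross}. If $h$ is of kind (b), choose $j'$ and $y'$ in the same way, so that $W_{j'}=\{x'\}$. The two, three, or four positions so named are distinct. Cut $T$ at all of them. Leave the pieces ending at $i$ and $j$ at $x$, and those ending at $h$ and $j'$ at $x'$.

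If $i$ is of kind (a), enter the piece starting at $i$ at $z$. If $i$ is of kind (b), then $i+1$ is not active by Proposition \ref{local}(ii), so this piece has at least two blocks. Remove its first block $A_{i+1}$, so that it now begins at $z$. Then enter the piece starting at $j$ at $y$, and put $xA_{i+1}y$ in front of it. Treat $h$ in the same way.

The blocks of $T$ are now divided among trails, each of which finishes at $x$ or $x'$. Two of these trails begin at $z$, and any others begin at $x$ or $x'$. Each of $x$ and $x'$ occurs once or three times as an end. Adding a trail of omitted blocks from $x$ to $x'$ therefore gives a connected trimming with all degrees even. By Proposition \ref{euler}, there is a closed trail longer than $T$, a contradiction.
\end{proof}

\subsection{Counting Pairs}

Give each isolated visit, poor position, and rich position $i$ the weight
\begin{equation*}
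\omega_i=\begin{cases}
1,&\text{if $i$ is an isolated visit;}\\
\frac12(|A_i|-3),&\text{if $i$ is poor;}\\
\frac12|A_i\cap W|\,|A_i\cap Z|,&\text{if $i$ is rich.}
\end{cases}
\end{equation*}
Let $\Phi(T)$ be the sum of these weights plus the number of pairs $(x,z)$ such that $x$ reaches $z$. The reverse $\overline T$ of $T$ has the same blocks and the same number of visits. Hence everything above applies to $(\overline T,W)$ as well.

\begin{proposition}\label{lower}
$\Phi(T)+\Phi(\overline T)\geq |W|\,|Z|$.
\end{proposition}

\begin{proof}
Every pair $(x,z)\in W\times Z$ lies in a block of $T$. It suffices to account for the pairs in each such block.

Suppose first that $A_i$ meets $W$ and $v_{i-1},v_i\in Z$. If $|A_i\cap W|\geq 2$, then this block is at a rich position in both $T$ and $\overline T$, and the two weights add up to the number of its pairs. If $A_i\cap W=\{x\}$, then it is at a poor position in both. In this case $x$ reaches $v_i$ in $T$, and reaches $v_{i-1}$ in $\overline T$. The two weights account for the other $|A_i|-3$ pairs.

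Suppose next that $(x,z)$ lies in a block that is entered or left at a point of $W$. By Proposition \ref{local}(i), $x$ is one of the two joints of this block. After reversing $T$ if necessary, the block is $A_{i+1}$ and $x=v_i$. Then $x$ reaches $z$, unless $i$ is isolated and $z=v_{i+1}$. That one pair is accounted for by $\omega_i$.
\end{proof}

\begin{proposition}\label{upper}
$\Phi(T)\leq c|Z|/2$. If equality holds, then every point of $Z$ lies in $Z_i$ for some rich position $i$.
\end{proposition}

\begin{proof}
Distribute $\Phi(T)$ over $Z$ by giving one unit to $z$ for each point that reaches it, and spreading each weight $\omega_i$ evenly over $Z_i$. By Proposition \ref{cross} and the definition of isolated visits, the sets $Z_i$ that receive weights are pairwise disjoint.

If $i$ is rich, then $\omega_i\leq c(c-1)/2$, because $|A_i|\leq 2c-1$. By \eqref{sizes} and Proposition \ref{reach}, each point of $Z_i$ receives at most $c/2$ in total. Every other point of $Z$ receives at most
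\begin{equation*}
1+\max\left\{\frac{1}{c-2},\ \frac{c-2}{c-1}\right\}<2\leq\frac c2.\qedhere
\end{equation*}
\end{proof}

\subsection{Completing the Argument}

\begin{theorem}\label{main}
Let $c\geq 4$. Every covering with at least two blocks, all of size between $c$ and $2c-1$, is alternating hamiltonian.
\end{theorem}

\begin{proof}
Suppose not, and choose $(T,W)$ as above. Since $|W|\geq c$, Propositions \ref{lower} and \ref{upper} force $\Phi(T)=c|Z|/2$. Hence the sets $Z_i$ with $i$ rich cover $Z$. A visit $h$ would have $Z_h\neq\emptyset$, contrary to Proposition \ref{cross}. So $(T,W)$ has no visits.

Take a rich position $i$. The joint $v_{i+1}$ lies in $Z\setminus Z_i$, and hence in $Z_j$ for some rich $j\neq i$. By Proposition \ref{local}(ii), $j\neq i+1$. Cut $T$ at $i$ and $j$, and discard the block $A_{i+1}$. Enter both pieces at $v_{i+1}$, and leave them at two different points of $W$. Join these two points by a trail of omitted blocks.

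The resulting closed trail $T'$ is at least as long as $T$, so it is a longest one. It omits $A_{i+1}$, yet has the point $v_{i+1}\in A_{i+1}$ as a joint. Let $W'$ be the point set of the component containing $A_{i+1}$ among the blocks omitted by $T'$. Then $(T',W')$ has a visit, contradicting the choice of $(T,W)$.
\end{proof}

Together with Theorem \ref{SW}, this settles the uniform case completely.

\begin{corollary}\label{ucycle}
For all $k\geq 3$, every $(n,k,2)$-covering with at least two blocks possesses a $(k-1)$-shift universal cycle.
\end{corollary}

In particular, ``Euler family'' can be replaced by ``Euler tour'' in the main theorem of \cite{SW2}, since a covering of $t$-subsets with $t\geq 2$ also covers all pairs.

\section{Colorful Alternating Hamiltonian Cycles}

\subsection{Two Spanning Trees}

The method of this subsection follows Jaeger \cite{Jaeger} and Catlin \cite{Catlin}, who used one spanning tree of a graph for connectivity and another for parity. A spanning tree followed by a parity correction is also the plan of \cite{BS}.

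\begin{proposition}\label{partition}
Suppose that every pair of points of $W$ lies in at least $\lambda$ blocks of a family $\B$, and that each block of $\B$ has at most $k$ points in $W$, where $k\geq 2$. If $\lambda|W|\geq tk(k-1)$, then $\B$ is $t$-partition-connected on $W$.
\end{proposition}

\begin{proof}
Let $w=|W|$. A partition of $W$ into $p$ parts separates at least
\begin{equation*}
\binom w2-\binom{w-p+1}{2}=\frac{(p-1)(2w-p)}{2}\geq\frac{(p-1)w}{2}
\end{equation*}
pairs. Each of them lies in at least $\lambda$ crossing blocks, and each block contains at most $\binom k2$ of them.
\end{proof}

\begin{proposition}[Correcting Parities]\label{parity}
Let $\B$ be $2$-partition-connected on $W$, and let each block of $\B$ have at least three points in $W$. For every $O\subseteq W$ of even size, $\B$ can be trimmed to a connected multigraph on $W$ whose set of points of odd degree is $O$.
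\end{proposition}

\begin{proof}
Take disjoint subfamilies $\B_1$ and $\B_2$ from Theorem \ref{FKK}, and trim $\B_1$ to a tree on $W$. Let $\{x_B,y_B\}\subseteq B$, $B\in\B_2$, be the edges of a second tree on $W$, and choose a third point $z_B\in B\cap W$. For now, trim each $B\in\B_2$ to $\{x_B,z_B\}$, and trim all remaining blocks arbitrarily within $W$.

Changing $\{x_B,z_B\}$ to $\{y_B,z_B\}$ reverses the parities of the degrees of $x_B$ and $y_B$, and no others. An even number of points have the wrong parity. Pair them up, and make this change along the path of the second tree joining each pair (two changes in the same block cancel). The first tree keeps the multigraph connected.
\end{proof}

\begin{theorem}\label{twotrees}
Let a set system of order $n$ have block sizes between $3$ and $k$, and let every pair of points lie in at least $\lambda$ blocks. If $\lambda n\geq 2k(k-1)$, then the set system is c.a.h.
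\end{theorem}

\begin{proof}
Apply Propositions \ref{partition} and \ref{parity} with $W=X$, $t=2$, and $O=\emptyset$, and then Proposition \ref{euler}.
\end{proof}

For instance, every $(n,3,2)$-covering with $n\geq 12$ is c.a.h. For $\lambda=k$, which is the hypothesis of \cite[Theorem 1.3(i)]{BS}, the condition is only $n\geq 2k-2$.

\subsection{Paths Outside a Small Set}

To remove the factor two for $(n,k,2)$-coverings, the two trees are built on a small set of points only, and the other points are placed on paths. Say that a family $\N$ of blocks \emph{confines} a set $R$ of points if each point of $R$ lies in at most one block outside $\N$.

\begin{proposition}\label{confine}
Consider an $(n,k,2)$-covering, and suppose that $n'=n-k$ equals $k^2+\Delta$ with $\Delta\geq 2k$. Let $\N$ confine $R$.
\begin{enumerate}[{\rm (i)}]
\item If $|R|\leq n'/4$, then $|\N|\geq 3|R|$.
\item If $|R|\geq n'/5$, then $|\N|\geq\min\{2|R|,n\}+2\Delta/5$.
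\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho=|R|$ and $a_B=|B\cap R|$. Each point of $R$ shares a block of $\N$ with all but at most $k-1$ of the other points. Therefore
\begin{equation*}
\sum_{B\in\N}a_B(k-a_B)\geq\rho(n'-\rho)\qquad\text{and}\qquad k\sum_{B\in\N}a_B\geq\rho n'.
\end{equation*}
For $\beta\geq 1$, add $\beta-1$ times the second inequality to the first. Since $a(\beta k-a)\leq\beta^2k^2/4$ for all $a$, this gives
\begin{equation*}
|\N|\geq\frac{4\rho(\beta n'-\rho)}{\beta^2k^2}.
\end{equation*}
Taking $\beta=1$ gives (i). For $n'/5\leq\rho\leq n'/2$, it also gives $|\N|\geq 2\rho n'/k^2\geq 2\rho+2\Delta/5$. For $\rho\geq n'/2$, taking $\beta=2\rho/n'$ gives $|\N|\geq (n')^2/k^2\geq n'+\Delta\geq n+2\Delta/5$.
\end{proof}

The next proof uses the rotations of P\'osa \cite{Posa}.

\begin{proposition}[Covering by Paths]\label{paths}
Let $Y$ be a set of points and $\B$ a family of blocks. At least one of the following holds.
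\begin{enumerate}[{\rm (i)}]
\item The incidence graph between $Y$ and $\B$ contains vertex-disjoint paths of the form $B_0y_1B_1\cdots y_tB_t$ that together cover $Y$.
\item There are a nonempty set $R\subseteq Y$ and a family $\N\subseteq\B$, with $|\N|\leq\min\{2|R|,|Y|\}$, such that each point of $R$ lies in at most one block of $\B\setminus\N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Among the spanning subgraphs of this incidence graph whose components are paths, choose $L$ with the most edges. If every point has degree two in $L$, then (i) holds. Otherwise, let $y_0$ be a point of degree at most one.

Starting from $(L,y_0)$, generate \emph{states} as follows. In a state $(L',y)$, take a block $B\ni y$ that has degree two in $L'$ and is not adjacent to $y$ in $L'$. Add the edge $yB$, and delete one of the two old edges $By'$. If $B$ and $y$ were on the same path, delete the edge on the side of $y$. The result $L''$ is again a union of paths, in which $y'$ has degree at most one, and $(L'',y')$ is a new state. This step changes neither the number of edges nor the degree of any block.

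Let $R$ be the set of points $y$ occurring in states $(L',y)$, and let $\N$ consist of the blocks of degree two that meet $R$. In a state $(L',y)$, any block of degree at most one containing $y$ must be the other end of the path of $y$, since otherwise an edge could be added. So $y$ lies in at most one block of $\B\setminus\N$. The blocks of degree two are the edges of a forest on $Y$, so $|\N|\leq|Y|$.

It remains to show that each $B\in\N$ is adjacent in $L$ to a point of $R$, for then $|\N|\leq 2|R|$. Take a state $(L',y)$ with $y\in B$. If some step on the way to this state used $B$, then the first such step deleted an edge $By'$ of $L$, and $y'\in R$. Otherwise $B$ has the same neighbors in $L'$ as in $L$. Either $y$ is one of them, or one more step, using $B$, puts one of them in $R$.
\end{proof}

\subsection{The Threshold}

\begin{theorem}\label{threshold}
There is an absolute constant $C$ such that, for all $k\geq 3$, every $(n,k,2)$-covering with $n\geq k^2+Ck\ln k$ is c.a.h.
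\end{theorem}

\begin{proof}
By Theorem \ref{twotrees}, assume that $n<2k^2$. Then $k>C$, so $k$ is large if $C$ is. Choose one block through each pair of points, and let $\A'$ be the resulting covering. It has at most $2k^4$ blocks. Proposition \ref{confine} is applied to $\A'$ below, with $n'=n-k$ and $\Delta=n'-k^2\geq Ck\ln k-k$.

\emph{Step 1: a small set that meets every block.} Put each point in $W$ independently with probability $100\ln k/k$. By Chernoff's inequality, a given block fails to have between $50\ln k$ and $150\ln k$ points in $W$ with probability at most $2k^{-8}$. Hence $W$ can be chosen so that no block of $\A'$ fails, and so that $50k\ln k\leq|W|\leq 300k\ln k$. By Proposition \ref{partition}, $\A'$ is $6$-partition-connected on $W$. By Theorem \ref{FKK}, so is some subfamily $\F$ of size $f=6(|W|-1)$. For $C$ large,
\begin{equation}\label{small}
f\leq n'/20\qquad\text{and}\qquad 3f<2\Delta/5.
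\end{equation}

\emph{Step 2: enlarging the set.} Consider the pairs $(R_0,\N_0)$ such that $R_0\subseteq X\setminus W$, $\F\subseteq\N_0\subseteq\A'$, the family $\N_0$ confines $R_0$, and
\begin{equation*}
|R_0|\leq n'/4,\qquad |\N_0|\leq f+2|R_0|.
\end{equation*}
One such pair is $(\emptyset,\F)$. Choose one with $|R_0|$ as large as possible. By Proposition \ref{confine}(i), $|R_0|\leq f$, and so $|\N_0|\leq 3f$. Put $W'=W\cup R_0$.

The family $\N_0$ is $2$-partition-connected on $W'$. To see this, take a partition with $p$ parts that meet $W$, and $q$ other parts, whose union is $R'\subseteq R_0$. At least $6(p-1)$ blocks of $\F$ cross it. The blocks of $\N_0$ that meet $R'$ confine $R'$, so there are at least $3q$ of them. All of these cross the partition, since they also meet $W$. Hence the number of crossing blocks is at least $\frac13\cdot 6(p-1)+\frac23\cdot 3q=2(p+q-1)$.

\emph{Step 3: paths through the other points.} Apply Proposition \ref{paths} to $Y=X\setminus W'$ and $\B=\A'\setminus\N_0$. Suppose that it yields $R$ and $\N$ as in (ii). Then $\N\cup\N_0$ confines $R\cup R_0$, and has at most $f+2|R\cup R_0|$ blocks. By the choice of $R_0$ and \eqref{small}, $|R|>n'/4-f\geq n'/5$. But $\N\cup\N_0$ has at most $\min\{2|R|,n\}+3f$ blocks, which contradicts Proposition \ref{confine}(ii) and \eqref{small}. So $Y$ is covered by paths as in (i).

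\emph{Step 4: trimming.} Trim arbitrarily every block of the original covering that is neither in $\N_0$ nor on one of these paths. For each path $B_0y_1B_1\cdots y_tB_t$, choose $y_0\in B_0\cap W$. Trim $B_t$ to $y_t$ and a point of $W$. For $0\leq i<t$, trim $B_i$ either to $\{y_i,y_{i+1}\}$, or to $y_i$ and a different point of $W$, whichever makes the degree of $y_{i+1}$ even. The block $B_{i+1}$ uses $y_{i+1}$ in either case, so these choices do not interfere with one another.

Every point of $Y$ now has even degree. It is also connected to $W$, since each $y_i$ is joined to $y_{i+1}$ or to a point of $W$. The points of odd degree form a subset $O$ of $W'$ of even size. Trim $\N_0$ by Proposition \ref{parity} with this set $O$, and apply Proposition \ref{euler}.
\end{proof}

Let $n_0(k)$ be the least integer such that every $(n,k,2)$-covering with $n\geq n_0(k)$ is c.a.h.

\begin{corollary}\label{asymptotic}
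$n_0(k)=(1+o(1))k^2$ as $k\to\infty$. If $k-2$ is a prime power, then $k^2-3k+5\leq n_0(k)\leq k^2+O(k\ln k)$.
\end{corollary}

\begin{proof}
Let $q$ be the largest prime power not exceeding $k-2$. Take a projective plane of order $q$, add a new point to all lines through one fixed point, and enlarge each line arbitrarily to size $k$ using existing points. This covering has $q^2+q+2$ points but only $q^2+q+1$ blocks, so no closed trail has every point as a joint. The prime number theorem gives $q=(1-o(1))k$. The upper bound is Theorem \ref{threshold}.
\end{proof}

\section{Application to Block Designs}

Dewar and Stevens conjectured that every large enough PBD with blocks of size at least three has a universal cycle of rank two; see \cite[Conjecture 5.6]{DS} or \cite[Conjecture 1.2]{BS} for the wording, which is in terms of base blocks. Bahmanian and Shan \cite{BS} proved this for PBDs with sufficiently many points, provided the index is at least the largest block size. Theorem \ref{twotrees} removes that proviso, and Corollary \ref{ucycle} needs no size condition at all in the uniform case.

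\begin{corollary}
Every PBD of index $\lambda$, with block sizes between $3$ and $k$ and order at least $2k(k-1)/\lambda$, is c.a.h. Every 2-design with block size at least three is alternating hamiltonian.
\end{corollary}

A 2-design may have as few blocks as points, in which case a spanning Euler tour is a hamiltonian cycle of the incidence graph. For projective planes, such cycles were found by Lazebnik, Mellinger, and Vega \cite{LMV}. For general 2-designs, the surplus blocks are first set aside in short closed trails.

\begin{theorem}\label{designs}
Up to isomorphism, all but finitely many 2-designs with block size at least three are c.a.h.
\end{theorem}

\begin{proof}
If $r\geq 2k$, then $\lambda n\geq 2k(k-1)$ by \eqref{params}, and Theorem \ref{twotrees} applies. So assume that $k\leq r<2k$. Then $n\leq 2k^2$ and $b<2n$. Each $k$ admits only finitely many such designs, so assume that $k$ is large.

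\emph{Step 1: removing the surplus.} Let $m=b-n=n(r-k)/k$, which is either $0$ or at least $2$. We claim that some $m$ blocks can be partitioned into closed trails, in such a way that each point lies in at least $0.95k$ of the other blocks. This is trivial for $m=0$. If $m=2$, then $n\leq 2k$, so $\lambda\geq 2$, and two blocks through a common pair will do.

Let $m\geq 3$. Put each block in a family $\R$ independently with probability $1-k/r+1/100$. The expected size of $\R$ is $m+b/100$, and the expected number of its blocks through a given point is less than $r-k+k/50$. By Hoeffding's inequality, $\R$ can be chosen so that $|\R|\geq m+b/200$ and no point lies in more than $r-k+k/20$ of its blocks.

The incidence graph between $X$ and any $b/200$ or more blocks has at most $2b$ vertices and at least $kb/200$ edges. Since $b\leq 4k^2$, Theorem \ref{even} shows that these blocks contain closed trails of lengths $3$, $4$, and $5$. Write $m$ as a sum of such lengths, and extract the trails from $\R$ one at a time. This proves the claim.

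Let $\Gamma$ be the incidence graph between the $n$ points and the $n$ remaining blocks. Its minimum degree is at least $0.95k$.

\emph{Step 2: counting incidences.} Let $e(P,\Q)$ be the number of incidences between a set $P$ of points and a family $\Q$ of blocks. The point-block incidence matrix $M$ of the design satisfies $MM^{\mathsf T}=(r-\lambda)I+\lambda J$. Write the characteristic vector of $P$ as a constant vector plus a vector $u$ with sum zero. Then $\|M^{\mathsf T}u\|^2\leq r|P|$, and the Cauchy--Schwarz inequality gives $e(P,\Q)\leq k|P||\Q|/n+\sqrt{r|P||\Q|}$. Consequently, for $k$ large,
\begin{equation}\label{mix}
e(P,\Q)\leq 0.26k(|P|+|\Q|)\qquad\text{whenever }|P|+|\Q|\leq n.
\end{equation}

\emph{Step 3: a regular expander.} Let $d=\lceil 2k/3\rceil$. By the max-flow min-cut theorem, $\Gamma$ has a $d$-regular spanning subgraph if $e(P,\Q)\geq d(|P|+|\Q|-n)$ for all subsets $P$ and $\Q$ of its two sides. Suppose that $|P|\leq|\Q|$, and let $\Q'$ be the complement of $\Q$ in its side. Then $|P|+|\Q'|\leq n$, and \eqref{mix} gives
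\begin{equation*}
e(P,\Q)\geq 0.95k|P|-0.26k(|P|+|\Q'|)\geq d(|P|-|\Q'|),
\end{equation*}
as required. The case $|\Q|\leq|P|$ is symmetric. Let $G$ be such a subgraph.

By \eqref{mix}, at least $(d-0.52k)|S|\geq d|S|/5$ edges of $G$ leave each vertex set $S$ with $|S|\leq n$. Passing to complements, at least $d|S|/10$ edges leave each $S$ with $|S|\leq 4n/3$. Since $n\leq 2k^2$, Theorem \ref{BJ} applies with $N=2n$ and $\gamma=1/10$.

A hamiltonian cycle of $G$ is a closed trail that contains the $n$ remaining blocks and has every point as a joint. By Proposition \ref{euler}, the closed trails of Step 1 can be merged into it.
\end{proof}

\section{Conclusion}

Shift universal cycles, obtained in \cite{CLTZ} for specially constructed minimum coverings by triples, are shown to exist for every covering of pairs by two or more blocks of a common size $k\geq 3$. For mixed block sizes, the ratio that guarantees an Euler tour is found exactly when the smallest size is at least four. The order that guarantees a spanning tour is found asymptotically.

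Two questions are left open. The first is whether Theorem \ref{main} holds for $c=3$; by Theorem \ref{twotrees}, only orders $n<40$ are in doubt. The second is whether Theorem \ref{designs} has any exceptions at all.

\end{document}
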